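\documentclass{article}
\usepackage{amsthm,amsmath,amssymb,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newcommand{\I}{\blacksquare}
\newcommand{\C}{\blacklozenge}
\newcommand{\diam}{\lozenge}
\newcommand{\peq}{\preccurlyeq}
\newcommand{\rel}{\mathrel R}
\newcommand{\val}[1]{[\![#1]\!]}
\newcommand{\Ds}{{\sf DTL^s}}
\newcommand{\Df}{{\sf DTL^f}}
\newcommand{\Dr}{{\sf DTL^r}}
\newcommand{\Is}{{\sf ITL^s_\diam}}
\newcommand{\If}{{\sf ITL^f}}

\title{Axiomatizing `eventually' and `henceforth' in continuous time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dynamic topological logic combines topological interior with the tenses `eventually' and `henceforth'. In discrete time it is undecidable, and for invertible systems it has no recursive axiomatization. We show that for flows, with formulas evaluated up to measure zero, it is decidable and finitely axiomatizable. The same axioms are complete for each smooth flow with a wandering point in dimension at least two. We obtain similar results for semiflows, for flows preserving a finite measure, and for the intuitionistic temporal logic of flows with both tenses. For the classical logic of flows both hypotheses are needed: it ceases to be computably enumerable if null sets are taken into account, or if time is made discrete.
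\end{abstract}

\section{Introduction}

A logic for dynamical systems should be able to say what happens near a point and what happens in the long run. Ideally it should also have a finite set of axioms and a decision procedure. These demands have been hard to reconcile, above all for invertible systems. Work on the problem has concentrated on the iteration of a single map, although the systems given by differential equations are flows, which are invertible and evolve in continuous time. We show that for flows all of the demands can be met, provided that sets of measure zero are disregarded, as they are in ergodic theory.

\subsection{State-of-the-art}

Dynamic topological logic originates with Artemov, Davoren and Nerode \cite{ADN}. Kremer and Mints \cite{KM} added `henceforth' in order to express phenomena such as Poincar\'e recurrence. Konev, Kontchakov, Wolter and Zakharyaschev proved that the resulting logic is undecidable for continuous maps \cite{KonevC} and not computably enumerable (c.e.) for homeomorphisms \cite{KonevH}. For continuous maps, Fern\'andez-Duque gave a complete calculus in an extended language \cite{FDax} and showed that no finite axiomatization exists \cite{FDnonfin}. Decidability has been recovered by allowing only finitely many iterations \cite{GKWZ}, or only minimal systems \cite{FDmin}.

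Another response is to use intuitionistic logic. This gives decidable logics of expanding posets \cite{BDF} and, without `henceforth', of continuous maps \cite{FDitl}. Di\'eguez and Fern\'andez-Duque \cite{DF} axiomatized `next' and `eventually' in this setting. They asked for an axiomatization that includes `henceforth', and for one of the persistent case, which corresponds to open maps. A calculus with `henceforth' and co-implication was later found for expanding posets \cite{FMZ}.

Scott proposed interpreting modal logic in the algebra of measurable sets modulo null sets. Completeness of $\sf S4$ for this semantics is due to Fern\'andez-Duque \cite{FDmeas} and Lando \cite{LandoS4}, and Lando \cite{LandoDyn} extended it to the language with `next'.

All of the temporal results above concern discrete time. We know of no earlier completeness or decidability theorem for these languages over flows.

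\subsection{Our main results}

Write $\I$ for interior, $\Box$ for `henceforth' and $\diam$ for `eventually'. Let $\Df$ consist of $\sf S4$ for $\I$, $\sf S4.3$ for $\Box$, and the axioms
\[\diam\I\varphi\to\I\diam\varphi,\qquad \I\Box\varphi\to\Box\I\varphi.\]
We prove that $\Df$ is the logic of flows up to measure zero (Theorem \ref{thmComp}) and that it is decidable (Theorem \ref{thmDec}). It is also the logic of any one smooth flow with a wandering point in dimension at least two, for instance the damped oscillator (Corollary \ref{corSmooth}). Deleting one axiom gives the logic of semiflows, and adding one gives the logic of flows preserving a finite measure. Both are decidable.

Theorem \ref{thmNeg} shows that neither continuous time nor the measure semantics suffices alone. For invertible systems the situation is as follows.
\begin{center}
\begin{tabular}{l|ll}
 & pointwise & up to measure zero\\ \hline
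discrete time & not c.e.\ \cite{KonevH} & not c.e.\\
continuous time & not c.e. & decidable, finitely axiomatizable
\end{tabular}
\end{center}

We also answer the questions of \cite{DF} for flows. Up to measure zero, their intuitionistic logic with both tenses is $\sf IS4$ with two linearity axioms, and it is decidable. For formulas without `henceforth' we obtain completeness and decidability in the usual pointwise semantics too, over both flows and semiflows (Theorem \ref{thmInt}).

The reason for the dichotomy is this. Pointwise, nearby orbits follow a given orbit throughout a compact time interval, so events on different orbits can be counted against each other. Up to measure zero, a nearby orbit need only follow on finitely many intervals, and further events may occur in the short gaps between them. The events of the given orbit then reappear merely as a subword, and Higman's lemma applies.

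Several ingredients come from earlier work. The idea that a neighbour need only imitate a finite part of an orbit underlies the quasimodels of \cite{FDnd}, and nested Cantor sets of positive measure are used in \cite{FDmeas,LandoS4}. The two interaction axioms are familiar from expanding products \cite{KZ} and topological-frame products \cite{Kremer}. Our decision procedure is a fixed point computation of the kind used for well-structured transition systems \cite{FS}. Well-quasi-orders play a similar role in \cite{GKWZ} and in recent work on $\sf IK4$ and $\sf IS4$ \cite{Piazza,FDfine,GKMS}. Our negative results count by means of nested closures, as does \cite{KonevH}.

\subsection*{Layout}
Section \ref{secSyn} presents the semantics and the axioms. Section \ref{secLab} defines quasimodels, Section \ref{secCan} extracts them from the canonical model, and Section \ref{secReal} turns them into flows. Section \ref{secMain} proves completeness and decidability. Section \ref{secInt} treats the intuitionistic language, and Section \ref{secNeg} contains the negative results.

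\section{Syntax and semantics}\label{secSyn}

The classical language $\mathcal L$ is built from countably many variables $p$ by the grammar
\[\bot\mid p\mid\varphi\wedge\psi\mid\varphi\vee\psi\mid\varphi\to\psi\mid\I\varphi\mid\Box\varphi.\]
We put $\neg\varphi=\varphi\to\bot$, $\C\varphi=\neg\I\neg\varphi$ and $\diam\varphi=\neg\Box\neg\varphi$. There is no `next' in continuous time.

\subsection{Semantics}

A {\em semiflow} is a topological space $X$ with a continuous map $(t,x)\mapsto f_t(x)$ from $[0,\infty)\times X$ to $X$ such that $f_0$ is the identity and $f_{s+t}=f_s\circ f_t$. A {\em flow} is defined in the same way with $t$ ranging over $\mathbb R$, so that each $f_t$ is a homeomorphism. A semiflow or flow is {\em measured} if $X$ carries a $\sigma$-finite Borel measure such that each $f_t^{-1}$ sends null sets to null sets. Our basic examples are the {\em strip} $\mathbb R\times(0,1)$ and the {\em annulus} $(\mathbb R/\mathbb Z)\times(0,1)$, with Lebesgue measure and $f_s(t,y)=(t+s,y)$.

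Formulas can be evaluated in two complete Boolean algebras. One is the powerset of $X$. The other is the {\em measure algebra}, whose elements are the classes $[A]$ of Borel sets modulo null sets. A class is {\em open} if it contains an open set. In the measure algebra, the join of any family is the join of a countable subfamily. Hence in both algebras the open elements are closed under finite meets and arbitrary joins, and $f_t^{-1}$ is a complete homomorphism that preserves openness.

A valuation in either algebra is extended to all formulas by the Boolean operations and the clauses
\[\val{\I\varphi}=\text{the largest open element below }\val\varphi,\qquad
\val{\Box\varphi}=\bigwedge_{t\geq0}f_t^{-1}\val\varphi.\]
A formula is {\em pointwise valid} if it has value $1$ under all valuations in the powerset, and {\em a.e.\ valid} if it has value $1$ under all valuations in the measure algebra. On occasion we use the same definitions with time ranging over $\mathbb Q$ or $\mathbb Z$.

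\subsection{The axiomatization}

Consider the following schemes.
\begin{enumerate}[label=(A\arabic*)]
\item All classical tautologies
\item $\I(\varphi\to\psi)\to(\I\varphi\to\I\psi)$ and $\I\varphi\to\varphi\wedge\I\I\varphi$
\item $\Box(\varphi\to\psi)\to(\Box\varphi\to\Box\psi)$ and $\Box\varphi\to\varphi\wedge\Box\Box\varphi$
\item $\diam\varphi\wedge\diam\psi\to\diam(\varphi\wedge\diam\psi)\vee\diam(\psi\wedge\diam\varphi)$
\item $\diam\I\varphi\to\I\diam\varphi$
\item $\I\Box\varphi\to\Box\I\varphi$
\item $\diam\Box\varphi\to\Box\varphi$
\end{enumerate}
The rules are modus ponens and necessitation for $\I$ and $\Box$. The logic $\Ds$ has (A1)--(A5), $\Df$ has (A1)--(A6), and $\Dr$ has (A1)--(A7). The last scheme is a form of Poincar\'e recurrence.

\begin{theorem}\label{thmSound}
$\Ds$ is sound for semiflows and $\Df$ for flows, both pointwise and a.e. The theorems of $\Dr$ are a.e.\ valid on flows preserving a finite measure.
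\end{theorem}

\begin{proof}
We write $\I,\Box,\diam$ also for the operations of the algebra. The rules, (A1) and (A2) are clear. For (A3), note that $\Box$ preserves meets, $\Box a\leq a$, and
\begin{equation}\label{eqInv}
\Box a\leq\bigwedge_{t\geq0}f_{s+t}^{-1}a=f_s^{-1}\Box a\qquad(s\geq0).
\end{equation}
For (A4), $\diam a\wedge\diam b$ is the join of the elements $f_s^{-1}a\wedge f_t^{-1}b$. If $s\leq t$, such an element equals $f_s^{-1}(a\wedge f_{t-s}^{-1}b)\leq\diam(a\wedge\diam b)$. The case $t\leq s$ is symmetric. For (A5), $\diam\I a$ is open and lies below $\diam a$.

In a flow, $f_t^{-1}$ is an automorphism that permutes the open elements. Thus $\I\Box a\leq\I f_t^{-1}a=f_t^{-1}\I a$ for all $t\geq0$, which gives (A6). If the measure is finite and invariant, the two ends of \eqref{eqInv} have the same measure. They are therefore equal, which gives (A7).
\end{proof}

\section{Labelled structures}\label{secLab}

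Throughout, $\Sigma\subseteq\mathcal L$ is closed under subformulas and may be infinite. Quasimodels and saturated sets will each have an {\em ordinary} version, used for $\Ds$, and an {\em invertible} version, used for $\Df$ and $\Dr$.

\subsection{Quasimodels}

\begin{defn}
A {\em type} is a set $\Phi\subseteq\Sigma$ that obeys the classical truth tables for the formulas $\bot$, $\varphi\wedge\psi$, $\varphi\vee\psi$, $\varphi\to\psi$ of $\Sigma$, and contains $\varphi$ whenever it contains $\I\varphi$. We write $\Phi\peq\Psi$ if every formula $\I\varphi\in\Phi$ belongs to $\Psi$.

A {\em run} is a map $r$ from a non-empty countable linear order $|r|$ to types such that, for all $\Box\varphi\in\Sigma$ and $i\in|r|$,
\[\Box\varphi\in r(i)\iff\varphi\in r(j)\text{ for all }j\geq i.\]
\end{defn}

\begin{defn}\label{defQM}
Let $r,s$ be runs and let $F\subseteq|r|$ be finite. A {\em simulation} of $F$ in $s$ is a strictly increasing map $h\colon F\to|s|$ such that $r(j)\peq s(h(j))$ for all $j\in F$.

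A {\em quasimodel} is a set $Q$ of runs with the following property. If $r\in Q$, $\I\varphi\in\Sigma\setminus r(i)$ and $F\subseteq|r|$ is a finite set with least element $i$, then there are $s\in Q$ and a simulation $h$ of $F$ in $s$ with $\varphi\notin s(h(i))$. In the invertible version this is required for every finite $F$ containing $i$.
\end{defn}

\subsection{Saturated sets of words}

Runs will be assembled from finite pieces.

\begin{defn}
A {\em word} is a non-empty finite sequence $w=w_1\ldots w_n$ of types such that $\Box\varphi\in w_i$ implies $\varphi,\Box\varphi\in w_j$ for all $j\geq i$. A {\em defect} of $w$ is a pair $(i,\chi)$, where $\chi\in\Sigma\setminus w_i$ has the form $\Box\varphi$ or $\I\varphi$.
\begin{enumerate}[label=(\alph*)]
\item A {\em repair} of $(i,\Box\varphi)$ is a word obtained from $w$ by inserting, somewhere after position $i$, a type that omits $\varphi$.
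\item A {\em repair} of $(i,\I\varphi)$ is a word $v_k\ldots v_n$ with $\varphi\notin v_i$ and $w_j\peq v_j$ for $k\leq j\leq n$. Here $k=i$ in the ordinary version and $k=1$ in the invertible version.
\end{enumerate}
A set $S$ of words is {\em saturated} if every defect of a member of $S$ has a repair in $S$.
\end{defn}

A word or run is {\em flat} if all its types contain the same formulas of the form $\Box\varphi$.

\begin{lem}\label{lemSat}
If $S$ is saturated, there is a quasimodel $Q$, of the same version, such that every type occurring in $S$ occurs in a run of $Q$. If the words of $S$ are flat, so are the runs of $Q$.
\end{lem}

\begin{proof}
Consider sequences $w^0,w^1,\ldots$ in $S$ where each term equals the preceding one or arises from it by one insertion. The union of such a sequence is a countable linear order labelled by types. Let $Q$ consist of those unions that are runs. Every $w\in S$ begins a sequence whose union is a run: repair the defects $(i,\Box\varphi)$ one at a time, in such an order that each defect that ever appears is treated.

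Let $r,i,\varphi,F$ be as in Definition \ref{defQM}. Some word in the sequence defining $r$ includes all positions of $F$. Repair its defect $(i,\I\varphi)$ within $S$, and extend the repair to a run $s\in Q$. The correspondence between positions is the required simulation. The claim about flatness is clear.
\end{proof}

\section{The canonical model}\label{secCan}

Let $\Lambda$ be one of $\Ds,\Df,\Dr$. Its canonical Kripke model consists of the maximal consistent sets, with the usual accessibility relations $\sqsubseteq$ for $\I$ and $R$ for $\Box$. The axioms are Sahlqvist formulas, so the canonical frame satisfies their first-order correspondents \cite{BRV}. Thus both relations are preorders, and we have:
\begin{itemize}
\item {\em Linearity:} if $\Gamma\rel\Delta$ and $\Gamma\rel\Theta$, then $\Delta\rel\Theta$ or $\Theta\rel\Delta$.
\item {\em Forward confluence:} if $\Gamma\rel\Delta$ and $\Gamma\sqsubseteq\Gamma'$, then $\Gamma'\rel\Delta'$ for some $\Delta'\sqsupseteq\Delta$.
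\item {\em Backward confluence}, given (A6): if $\Gamma\rel\Delta\sqsubseteq\Delta'$, then $\Gamma'\rel\Delta'$ for some $\Gamma'\sqsupseteq\Gamma$.
\end{itemize}

\begin{prop}\label{propCan}
The set $S_\Lambda$ of all words $(\Gamma_1\cap\Sigma)\ldots(\Gamma_n\cap\Sigma)$ with $\Gamma_1\rel\cdots\rel\Gamma_n$ is saturated, in the version used for $\Lambda$. If $\Lambda=\Dr$, its words are flat.
\end{prop}

\begin{proof}
These sequences are words because both relations are preorders.

If $\Box\varphi\notin\Gamma_i$, choose $\Theta$ with $\Gamma_i\rel\Theta$ and $\varphi\notin\Theta$. Let $j\geq i$ be greatest with $\Gamma_j\rel\Theta$. If $j<n$, linearity gives $\Theta\rel\Gamma_{j+1}$. So we may insert $\Theta$ after $\Gamma_j$.

If $\I\varphi\notin\Gamma_i$, choose $\Gamma_i'\sqsupseteq\Gamma_i$ omitting $\varphi$. Forward confluence provides $\Gamma'_{i+1},\ldots,\Gamma'_n$ in turn. In the invertible case, backward confluence provides $\Gamma'_{i-1},\ldots,\Gamma'_1$.

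Finally, if $\Gamma\rel\Delta$ and $\Box\varphi\in\Delta$, then $\diam\Box\varphi\in\Gamma$. So (A7) yields flatness.
\end{proof}

\section{From quasimodels to flows}\label{secReal}

We will lay out runs along the horizontal lines of the strip. Each position of a run will occupy an open interval of time.

\subsection{Schedules}

A {\em placement} of a non-empty finite set $F\subseteq|r|$ assigns to each $j\in F$ a non-empty bounded open interval $J_j\subseteq\mathbb R$, with $\sup J_j<\inf J_k$ whenever $j<k$. A {\em schedule} for $r$ is a sequence of placements $(J^m_j)_{j\in F^m}$, $m\geq0$, such that
\begin{itemize}
\item $F^m\subseteq F^{m+1}$ and $J^m_j\subseteq J_j^{m+1}$;
\item $\bigcup_mF^m=|r|$;
\item almost every real number belongs to some $J^m_j$.
\end{itemize}
The sets $J^\infty_j=\bigcup_mJ^m_j$ are then disjoint open intervals, ordered like $|r|$.

\begin{lem}\label{lemSched}
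Every placement is the first term of a schedule.
\end{lem}

\begin{proof}
Enumerate $|r|$. At stage $m\geq1$, place the $m$-th element if it exists and has not been placed. There is room, because the intervals are bounded and have disjoint closures. Then enlarge the intervals, keeping their closures disjoint, until they cover $[-m,m]$ except for a set of measure at most $1/m$.
\end{proof}

\subsection{The construction}

Given a non-empty bounded open interval $U$, construct a Cantor set in its closure as follows. At stage $m=0,1,\ldots$, delete an open middle interval from each of the $2^m$ remaining closed intervals. Choose the lengths so that half the measure of $U$ is deleted in total. The intervals deleted at stage $m$ are the {\em gaps of generation $m$}. Let $K(U)$ be the resulting set, without the endpoints of $U$ and of the gaps. Every $y\in K(U)$ has the following properties.
\begin{enumerate}[label=(K\arabic*)]
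\item For each $m$, some neighbourhood of $y$ misses all gaps of generation less than $m$.
\item Each neighbourhood of $y$ contains a gap of every sufficiently large generation.
\end{enumerate}
Let $\mathcal T$ be the countable tree with root $(0,1)$ in which the children of an interval are its gaps. The sets $K(U)$, $U\in\mathcal T$, are disjoint and have positive measure. They cover almost all of $(0,1)$, since the nodes of depth $n$ have total length $2^{-n}$.

Fix a quasimodel $Q$ and a type $\Phi_0$ occurring in it. We assign to each $U\in\mathcal T$ a run $r_U\in Q$, a schedule $(J^m_{U,j})_{j\in F^m_U}$ for it, and a {\em starting time} $b_U\in[-\infty,\infty)$. The root receives a run containing $\Phi_0$, any schedule, and starting time $-\infty$.

Suppose that $U$ has been treated. A {\em demand} is a pair $(i,\varphi)$ with $\I\varphi\in\Sigma\setminus r_U(i)$. There are countably many demands. So we can assign to each $m$ at most one demand $(i,\varphi)$, with $i\in F^m_U$, in such a way that every demand is assigned infinitely often. Let $V$ be a gap of $U$ of generation $m$.
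\begin{itemize}
\item If no demand is assigned to $m$, let $F=F_U^m$ and $s=r_U$, and let $h$ be the identity on $F$.
\item If $(i,\varphi)$ is assigned to $m$, let $F=F^m_U$ in the invertible case and $F=\{j\in F_U^m:j\geq i\}$ in the ordinary case. Take $s$ and $h$ from Definition \ref{defQM}.
\end{itemize}
Put $r_V=s$. By Lemma \ref{lemSched}, give it a schedule that begins with $J^0_{V,h(j)}=J^m_{U,j}$ for $j\in F$. Put $b_V=b_U$ if $F=F^m_U$, and $b_V=\max(b_U,\inf J^m_{U,i})$ otherwise.

Now define
\[X=\bigcup_{U\in\mathcal T}(b_U,\infty)\times K(U).\]
This is a forward-invariant Borel subset of the strip, and so a measured semiflow with the induced topology and measure. In the invertible case all starting times are $-\infty$, so $X$ is a flow and is conull in the strip.

A point $(t,y)\in X$ with $y\in K(U)$ is {\em labelled} if $t\in J^\infty_{U,i}$ for some $i$. Its {\em label} is then $\ell(t,y)=r_U(i)$. Almost every point of each horizontal line of $X$ is labelled, and hence so is almost every point of $X$.

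\begin{lem}\label{lemLabel}
Let $x=(t,y)$ be labelled.
\begin{enumerate}[label=(\alph*)]
\item If $\Box\varphi\in\ell(x)$, then $\varphi\in\ell(f_s(x))$ whenever $s\geq0$ and $f_s(x)$ is labelled. If $\Box\varphi\in\Sigma\setminus\ell(x)$, then for some rational $q\geq0$ the point $f_q(x)$ has a label omitting $\varphi$.
\item Some neighbourhood of $x$ in $X$ consists of labelled points $x'$ with $\ell(x)\peq\ell(x')$.
\item If $\I\varphi\in\Sigma\setminus\ell(x)$, then every neighbourhood of $x$ contains a set $J\times K(V)$, with $J$ an open interval around $t$, whose points all have labels omitting $\varphi$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $y\in K(U)$ and $t\in J^m_{U,i}$. Claim (a) holds because $r_U$ is a run and the open intervals $J^\infty_{U,j}$ are ordered like its positions.

For (b), put $J=J^m_{U,i}$. Say that a node $V$ is {\em safe at stage $n$} if either $J\cap(b_V,\infty)=\varnothing$, or there is $k\in F^n_V$ with $J\subseteq J^n_{V,k}$ and $\ell(x)\peq r_V(k)$. We claim that in this case every child $W$ of $V$ of generation $n'\geq n$ is safe at stage $0$.

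The first alternative passes to $W$ because $b_W\geq b_V$. For the second, let $h$ be the simulation used to define $W$. If $k$ is in its domain, then
\[J\subseteq J^{n'}_{V,k}=J^0_{W,h(k)}\quad\text{and}\quad\ell(x)\peq r_V(k)\peq r_W(h(k)).\]
If not, then $k$ precedes the position of the demand served by $W$, so $J$ lies to the left of $b_W$. This proves the claim.

Since $U$ is safe at stage $m$, its children of generation at least $m$ and all their descendants are safe at stage $0$. By (K1), choose an open $N$ with $y\in N\subseteq U$ that misses the other children. Every point of $X\cap(J\times N)$ lies over $K(V)$ for a node $V$ that satisfies the second alternative at some stage. This gives (b).

For (c), use (K2) to find a gap $V$ of $U$, as close to $y$ as we wish, whose generation $n\geq m$ is assigned the demand $(i,\varphi)$. Then $t\in J^n_{U,i}=J^0_{V,h(i)}$, $t>b_V$ and $\varphi\notin r_V(h(i))$. Any sufficiently small interval around $t$ will do.
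\end{proof}

\begin{prop}\label{propTruth}
Let $\Phi_0$ occur in a quasimodel $Q$. There are a forward-invariant Borel subset of the strip and a valuation in its measure algebra under which, on a set of positive measure, the true formulas of $\Sigma$ are exactly those of $\Phi_0$. If $Q$ is invertible, we may use the whole strip. If in addition its runs are flat, we may use the annulus.
\end{prop}

\begin{proof}
For $\varphi\in\Sigma$, let $L_\varphi$ be the Borel set of points whose label contains $\varphi$. Put $\val p=[L_p]$. We show by induction that $\val\varphi=[L_\varphi]$ in $X$. This suffices, since $\Phi_0$ labels a set of positive measure. The Boolean cases hold because almost all points are labelled.

By Lemma \ref{lemLabel}(a), $[L_{\Box\varphi}]\leq f_s^{-1}[L_\varphi]$ for every $s\geq0$. By the same item, the intersection of the sets $f_q^{-1}(L_\varphi)$ over rational $q\geq0$ is contained in $L_{\Box\varphi}$. This settles $\Box\varphi$.

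By (b), $L_{\I\varphi}$ is open in $X$, and it is contained in $L_\varphi$. If an open set is contained in $L_\varphi$ up to a null set, then by (c) all its labelled points lie in $L_{\I\varphi}$. This settles $\I\varphi$.

In the invertible case $X$ is conull in the strip, so the two have the same measure algebra and the same open elements.

Suppose finally that the runs are also flat. Transfer the labels to a conull subset of the annulus by a diffeomorphism from $\mathbb R$ onto $(\mathbb R/\mathbb Z)\setminus\{0\}$. The argument for $\I$ is unaffected. If $\Box\varphi$ belongs to a label, then by flatness $\varphi$ belongs to all labels on the same circle. If it does not, then $\varphi$ is omitted on an open arc of that circle. So (a) holds for the rotation, and the argument for $\Box$ applies as well.
\end{proof}

\section{Completeness and decidability}\label{secMain}

\begin{theorem}\label{thmComp}
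Let $\varphi\in\mathcal L$.
\begin{enumerate}
\item $\Ds\vdash\varphi$ if and only if $\varphi$ is a.e.\ valid on all measured semiflows.
\item $\Df\vdash\varphi$ if and only if $\varphi$ is a.e.\ valid on all measured flows, if and only if it is a.e.\ valid on the strip.
\item $\Dr\vdash\varphi$ if and only if $\varphi$ is a.e.\ valid on all flows preserving a finite measure, if and only if it is a.e.\ valid on the annulus.
\end{enumerate}
In each case, every consistent set of formulas holds on a set of positive measure in some model of the stated kind.
\end{theorem}

\begin{proof}
Soundness is Theorem \ref{thmSound}. For the rest, take $\Sigma=\mathcal L$. By Proposition \ref{propCan} and Lemma \ref{lemSat}, every maximal consistent set occurs in a quasimodel of the appropriate kind. Apply Proposition \ref{propTruth}.
\end{proof}

Call a flow {\em smooth} if it is generated by a complete $C^1$ vector field on a manifold without boundary. We give it the volume measure of any Riemannian metric. A point is {\em wandering} if it has a neighbourhood $N$ such that $f_t(N)\cap N=\varnothing$ for all sufficiently large $t$. For example, all points in the basin of an asymptotically stable equilibrium, other than the equilibrium itself, are wandering.

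\begin{cor}\label{corSmooth}
Let $f$ be a smooth flow with a wandering point on a manifold of dimension $n\geq2$. In either semantics, every formula refutable on the strip is refutable on $f$. Consequently the formulas a.e.\ valid on $f$ are exactly the theorems of $\Df$.
\end{cor}

\begin{proof}
Let $x$ be wandering. Then $f_t(x)\neq x$ for all $t>0$, so the vector field does not vanish at $x$. Let $D$ be a small open $(n-1)$-dimensional cube through $x$, transverse to the field. If $D$ is small enough, then $f_t(D)\cap D=\varnothing$ for all $t>0$. Indeed, this holds for small $t$ by the inverse function theorem, for large $t$ because $x$ is wandering, and on the remaining compact interval by continuity.

Hence $(t,y)\mapsto f_t(y)$ is a $C^1$ diffeomorphism from $\mathbb R\times D$ onto an open invariant set $O$. Projecting $D$ to one coordinate gives a continuous open surjection $\pi$ from $O$ to the strip that commutes with the flows. Taking preimages under $\pi$ is injective and commutes with all connectives in both semantics. For the measure algebra this follows from Fubini's theorem, applied to open boxes in the case of $\I$. Finally, as $O$ is open and invariant, the value of a formula inside $O$ depends only on the valuation inside $O$.
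\end{proof}

Over rational time, no measure is needed.

\begin{cor}
$\Ds$ and $\Df$ are the sets of formulas pointwise valid on, respectively, semiflows and flows with time ranging over $\mathbb Q$.
\end{cor}

\begin{proof}
Soundness is proved as before. For completeness, consider the space $X$ of Section \ref{secReal}. Since $\mathcal T$ is countable, almost every real is covered by all the schedules. So some coset $\tau+\mathbb Q$ consists of such reals. Every point of the subspace $\{(t,y)\in X:t\in\tau+\mathbb Q\}$ is labelled. By Lemma \ref{lemLabel} and induction, each such point satisfies exactly those formulas of $\Sigma$ that are in its label.
\end{proof}

For decidability we use Higman's lemma \cite{Higman}: in any infinite sequence of words over a finite alphabet, some word is a subword of a later one. Subwords need not be contiguous.

\begin{theorem}\label{thmDec}
$\Ds$, $\Df$ and $\Dr$ are decidable.
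\end{theorem}

\begin{proof}
Let $\Lambda$ be one of these logics, and let $\Sigma$ be the set of subformulas of $\varphi$. There are finitely many types. Let $S_0$ be the set of all words, or of all flat words if $\Lambda=\Dr$. Put
\[S_{k+1}=\{w\in S_k:\text{every defect of $w$ has a repair in }S_k\}.\]

Each $S_k$ is a regular language, and an automaton for it can be computed. This is clear for $S_0$. For fixed $\chi$, a nondeterministic finite transducer relates a word with a marked defect $(i,\chi)$ to its repairs. So the marked words with a repair in $S_k$ form an effectively regular language. We obtain $S_{k+1}$ from these languages by Boolean operations and by erasing marks.

Each $S_k$ is also closed under non-empty subwords. Again this is clear for $S_0$. Let $u$ be a non-empty subword of $w\in S_{k+1}$. A defect of $u$ is a defect of $w$ at the corresponding position, and so has a repair in $S_k$. Delete from this repair the positions that were deleted from $w$ to obtain $u$. The result is a repair for $u$, and it lies in $S_k$ by the induction hypothesis. As $u\in S_k$ too, we have $u\in S_{k+1}$.

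Suppose that we could choose $w^k\in S_k\setminus S_{k+1}$ for every $k$. By Higman's lemma, some $w^k$ would be a subword of some $w^l\in S_l\subseteq S_{k+1}$ with $l>k$, which is a contradiction. So $S_k=S_{k+1}$ for some $k$, and we find such a $k$ by comparing automata. This $S_k$ is saturated, and it contains $S_\Lambda$ by Proposition \ref{propCan} and induction.

If $\Lambda\nvdash\varphi$, some type occurring in $S_\Lambda$, and hence in $S_k$, omits $\varphi$. Conversely, if a type occurring in $S_k$ omits $\varphi$, then $\Lambda\nvdash\varphi$ by Lemma \ref{lemSat}, Proposition \ref{propTruth} and soundness. The condition can be checked on the automaton for $S_k$.
\end{proof}

\section{Intuitionistic temporal logic}\label{secInt}

Intuitionistic formulas are built from variables with $\bot,\wedge,\vee,\to,\diam,\Box$, both tenses now being primitive. They take open values, and `henceforth' is the interior of its classical counterpart, as in \cite{Jungle}. Formally, we evaluate $\varphi$ through its G\"odel translation $\varphi^*$. This commutes with $\bot,\wedge,\vee,\diam$ and satisfies
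\[p^*=\I p,\qquad(\varphi\to\psi)^*=\I(\varphi^*\to\psi^*),\qquad(\Box\varphi)^*=\I\Box\varphi^*.\]

\subsection{The calculi}

The logic $\Is$ is formulated without $\Box$. Its axioms are the intuitionistic tautologies, (A4), and
\[\neg\diam\bot,\qquad\diam(\varphi\vee\psi)\to\diam\varphi\vee\diam\psi,\qquad\varphi\vee\diam\diam\varphi\to\diam\varphi.\]
Its rules are modus ponens and the inference of $\diam\varphi\to\diam\psi$ from $\varphi\to\psi$. The logic $\If$, in the full language, adds necessitation for $\Box$, (A3), and
\begin{enumerate}[label=(I\arabic*)]
\item $\Box(\varphi\to\psi)\to(\diam\varphi\to\diam\psi)$,
\item $(\diam\varphi\to\Box\psi)\to\Box(\varphi\to\psi)$,
\item $\diam(\varphi\wedge\Box\psi)\to\Box(\diam\varphi\vee\psi)$.
\end{enumerate}
Thus $\If$ is Fischer Servi's $\sf IS4$ \cite{Servi,Simpson} together with (A4) and (I3).

\subsection{Chains of prime theories}

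Fix one of the two logics, and let $\Gamma,\Delta,\Theta$ range over its consistent prime theories. Put $\Gamma^\Box=\{\varphi:\Box\varphi\in\Gamma\}$, which is empty for $\Is$, and $\diam\Delta=\{\diam\varphi:\varphi\in\Delta\}$. Define $\Gamma\rel\Delta$ if $\Gamma^\Box\subseteq\Delta$ and $\diam\Delta\subseteq\Gamma$. This is a preorder. We recall two standard facts \cite{Servi,Simpson}.

\begin{lem}\label{lemExist}
\begin{enumerate}[label=(\alph*)]
\item If $\diam\bigwedge\Xi_0\in\Gamma$ for all finite $\Xi_0\subseteq\Xi$, then $\Gamma\rel\Delta$ for some $\Delta\supseteq\Xi$.
\item For $\If$: if $\Gamma^\Box\subseteq\Delta$, then $\Gamma'\rel\Delta$ for some $\Gamma'\supseteq\Gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The set $N=\{\chi:\diam\chi\notin\Gamma\}$ contains $\bot$ and is closed under disjunction. No member of $N$ follows from $\Xi\cup\Gamma^\Box$, by (I1) or, for $\Is$, by the rule for $\diam$. So $\Xi\cup\Gamma^\Box$ extends to a prime theory disjoint from $N$.

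(b) We need a prime extension of $\Gamma\cup\diam\Delta$ that omits $\Box\chi$ for all $\chi\notin\Delta$. If there is none, then $\diam\delta\to\Box\chi\in\Gamma$ for some $\delta\in\Delta$ and $\chi\notin\Delta$. By (I2), $\delta\to\chi\in\Gamma^\Box\subseteq\Delta$, a contradiction.
\end{proof}

With inclusion in the role of $\sqsubseteq$, item (a) gives forward confluence and item (b) gives backward confluence. In place of linearity we have the following.

\begin{lem}\label{lemThree}
If $\Gamma\rel\Delta$ and $\Gamma\rel\Theta$, there are extensions $\Gamma',\Delta',\Theta'$ of these theories such that $\Gamma'\rel\Delta'\rel\Theta'$ or $\Gamma'\rel\Theta'\rel\Delta'$. We may require $\Gamma'=\Gamma$. For $\If$ we may instead require $\Delta'=\Delta$, or instead $\Theta'=\Theta$.
\end{lem}

\begin{proof}
First we keep $\Gamma$. Suppose that $\diam(\delta_1\wedge\diam\theta_1)\notin\Gamma$ and $\diam(\theta_2\wedge\diam\delta_2)\notin\Gamma$, with $\delta_i\in\Delta$ and $\theta_i\in\Theta$. This contradicts (A4) for $\delta_1\wedge\delta_2$ and $\theta_1\wedge\theta_2$. So by symmetry we may assume $\diam(\delta\wedge\diam\theta)\in\Gamma$ for all $\delta\in\Delta$ and $\theta\in\Theta$. Lemma \ref{lemExist}(a) gives $\Delta'\supseteq\Delta\cup\diam\Theta$ with $\Gamma\rel\Delta'$, and then $\Theta'\supseteq\Theta$ with $\Delta'\rel\Theta'$.

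Next we keep $\Delta$; the case of $\Theta$ is symmetric. If $\diam\Theta\subseteq\Delta$, then $\Gamma\rel\Delta\rel\Theta'$ for some $\Theta'\supseteq\Theta$. Otherwise choose $\theta\in\Theta$ with $\diam\theta\notin\Delta$. For $\Box\chi\in\Theta$ we have $\diam(\theta\wedge\Box\chi)\in\Gamma$. By (I3), $\diam\theta\vee\chi\in\Delta$, and hence $\chi\in\Delta$. Thus $\Theta^\Box\subseteq\Delta$, and Lemma \ref{lemExist}(b) gives $\Theta'\supseteq\Theta$ with $\Theta'\rel\Delta$. Backward confluence provides $\Gamma'$.
\end{proof}

A {\em chain} is a family $(\Delta_i)$, indexed by a non-empty countable linear order, with $\Delta_i\rel\Delta_j$ for $i\leq j$. It is {\em full} if $\diam\psi\in\Delta_i$ implies $\psi\in\Delta_j$ for some $j\geq i$. In the next lemma one theory is {\em protected}, meaning that it may not be enlarged. For $\If$ it can be any of the given theories, and for $\Is$ it must be $\Delta_1$.

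\begin{lem}\label{lemFull}
Let $\Delta_1,\ldots,\Delta_n$ be a chain.
\begin{enumerate}[label=(\alph*)]
\item If $\Delta_j\rel\Theta$, then after enlarging the unprotected theories among $\Delta_1,\ldots,\Delta_n,\Theta$, we can insert $\Theta$ somewhere after position $j$ and obtain a chain.
\item By adding positions and enlarging the unprotected theories, we can obtain a full chain.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Use induction on $n-j$. If $j=n$, append $\Theta$. Otherwise apply Lemma \ref{lemThree} to $\Delta_j,\Delta_{j+1},\Theta$. Keep $\Delta_j$ if the protected theory has index at most $j$, keep $\Delta_{j+1}$ if it has a larger index, and keep $\Theta$ if $\Theta$ is protected. If $\Delta_j$ was enlarged, restore the links to its left by backward confluence. If $\Delta_{j+1}$ was enlarged, restore those to its right by forward confluence. The protected theory is not touched. Now either $\Delta_j\rel\Theta\rel\Delta_{j+1}$ and we are done, or $\Delta_j\rel\Delta_{j+1}\rel\Theta$ and the induction hypothesis applies.

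(b) If $\diam\psi\in\Delta_j$, Lemma \ref{lemExist}(a) gives $\Theta\ni\psi$ with $\Delta_j\rel\Theta$, which we insert by (a). Repeat this so that every pair of a position and a formula is considered infinitely often. At each position take the union of the successive theories. Increasing unions preserve primeness and $R$, so the result is a full chain.
\end{proof}

\subsection{Completeness}

\begin{theorem}\label{thmInt}
An intuitionistic formula is derivable in $\If$ if and only if it is a.e.\ valid on all measured flows, or equivalently on any one flow as in Corollary \ref{corSmooth}.

A $\Box$-free intuitionistic formula is derivable in $\If$ if and only if it is pointwise valid on all flows. It is derivable in $\Is$ if and only if it is pointwise valid on all semiflows.

Both logics are decidable.
\end{theorem}

\begin{proof}
We first show that $\If\vdash\varphi$ if and only if $\Df\vdash\varphi^*$, and likewise for $\Is$ and $\Ds$. By Section \ref{secMain}, this gives everything except the pointwise claims.

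View the classical canonical model of Section \ref{secCan} as a birelational intuitionistic model, with $p$ forced where $\I p$ holds. A world forces $\varphi$ exactly when it contains $\varphi^*$. The logic $\sf IS4$ is sound for two preorders with forward and backward confluence \cite{Servi,Simpson}. For the $\Box$-free axioms and rules only forward confluence is needed, to make forcing persistent. Linearity gives (A4). For (I3), let $\Gamma\rel\Delta$, where $\Delta$ forces $\varphi\wedge\Box\psi$, and let $\Gamma\sqsubseteq\Gamma'\rel\Theta$. Choose $\Delta'\sqsupseteq\Delta$ with $\Gamma'\rel\Delta'$. Either $\Theta\rel\Delta'$ and $\Theta$ forces $\diam\varphi$, or $\Delta'\rel\Theta$ and $\Theta$ forces $\psi$. So translations of theorems are theorems.

For the converse, let $\Sigma$ consist of the subformulas of all translations from the language in question. A formula $\I\chi\in\Sigma$ equals $\psi^*$ for a unique $\psi$. Given a full chain $(\Delta_i)$, put this formula in $r(i)$ exactly when $\psi\in\Delta_i$, and put $p$ in $r(i)$ exactly when $p\in\Delta_i$. Decide the other formulas of $\Sigma$ by the truth tables and by the condition on $\Box$ in the definition of a run. Induction, using primeness and fullness, gives
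\[\psi^*\in r(i)\iff\psi\in\Delta_i.\]
It follows that $\I\chi\in r(i)$ implies $\chi\in r(i)$: use modus ponens for implications and the definition of $R$ for boxes. So $r$ is a run. Note that inclusion of theories implies $\peq$ between the corresponding types.

We check that these runs form a quasimodel, which is invertible in the case of $\If$. Let $\I\chi\in\Sigma\setminus r(i)$, and let $F$ be as in Definition \ref{defQM}.
\begin{itemize}
\item If $\chi=p$, use $r$ itself and the identity.
\item If $\chi=\psi^*\to\theta^*$, choose $\Delta'\supseteq\Delta_i$ containing $\psi$ but not $\theta$. By confluence, enlarge $(\Delta_j)_{j\in F}$ to a chain with $\Delta'$ at position $i$. Apply Lemma \ref{lemFull}(b), protecting $\Delta'$.
\item If $\chi=\Box\psi^*$, choose $\Theta\supseteq\Delta_i^\Box$ omitting $\psi$. By Lemma \ref{lemExist}(b), there is $\Delta'\supseteq\Delta_i$ with $\Delta'\rel\Theta$. Enlarge the finite chain as before, and apply both parts of Lemma \ref{lemFull}, protecting $\Theta$.
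\end{itemize}
In each case $\chi$ is omitted at the image of $i$.

An unprovable $\varphi$ is omitted by a prime theory, which lies in a full chain by Lemma \ref{lemFull}(b). By Proposition \ref{propTruth} and soundness, $\varphi^*$ is unprovable too.

Pointwise soundness follows from Theorem \ref{thmSound}. For pointwise completeness, take the space $X$ of Section \ref{secReal} for the quasimodel above, with $\val p=L_p$. It is a flow in the case of $\If$. We claim that for $\Box$-free $\psi$, a labelled point satisfies $\psi^*$ exactly when $\psi^*$ is in its label. Variables and implications are handled by Lemma \ref{lemLabel}(b) and (c), and the cases of $\bot,\wedge,\vee$ are immediate. For $\diam\psi$, note that $\val{\psi^*}$ is open and that almost every point of a forward orbit is labelled. So an orbit that meets $\val{\psi^*}$ does so at a labelled point, and Lemma \ref{lemLabel}(a) applies. Thus every unprovable $\Box$-free formula fails at a point of $X$.
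\end{proof}

\section{Non-axiomatizability}\label{secNeg}

We return to the classical language. To each deterministic Turing machine $M$ we will associate a formula $\theta_M$ that is pointwise satisfiable on a flow exactly when $M$ halts on the blank tape. We assume that the tape is one-way infinite and that $M$ makes at least two steps.

\subsection{The encoding}

Write configurations as strings padded with blanks. Let the alphabet $\mathcal A$ contain two interchangeable copies of each symbol used in configurations, and four separators $\#_0,\ldots,\#_3$. A {\em block} is the string between two consecutive separators. A pair $(u,v)$ of strings of equal length is {\em correct} if:
\begin{itemize}
\item $u$ and $v$ have separators in the same positions, including the first and the last;
\item the second separator of $u$ and the first of $v$ are $\#_1$, while $u$ ends in $\#_2$ and $v$ in $\#_3$;
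\item the first block of $u$ is the initial configuration, each block of $v$ is the successor of the corresponding block of $u$, and the last block of $v$ is halting.
\end{itemize}
From $M$ we can compute a deterministic finite automaton, reading pairs of letters, that recognizes the correct pairs. Let $\delta$ be its transition function and $q_0$ its initial state.

A {\em certificate} is a string that has two contiguous substrings forming a correct pair, has no two equal adjacent letters, and contains each of $\#_1,\#_2,\#_3$ at most once. A certificate exists if and only if $M$ halts. Indeed, a halting computation $z_0,\ldots,z_m$, padded to a common length and written with alternating copies, gives the certificate
\[\#_0\,z_0\,\#_1\,z_1\,\#_0\cdots\#_0\,z_{m-1}\,\#_2\,z_m\,\#_3.\]
Conversely, in a certificate the uniqueness of $\#_1$ makes $v$ start at the second separator of $u$. So the $(j+1)$-th block of $u$ is the $j$-th block of $v$, and the blocks form a halting computation.

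A {\em window} is a tuple $\lambda=(q,a_1,a_2,b_1,b_2)$ consisting of a state and four letters, with $a_k\neq b_k$. It describes two heads, where head $k$ has just read $a_k$ and will next read $b_k$. It is {\em initial} if $q=\delta(q_0,a_1,a_2)$. It is {\em final} if $(b_1,b_2)=(\#_2,\#_3)$ and $\delta(q,b_1,b_2)$ is accepting. A window {\em follows} $\lambda$ if its first three entries are $\delta(q,b_1,b_2),b_1,b_2$. No window follows itself.

We use a variable $e$, variables $c_a,p_a$ for $a\in\mathcal A$, a variable $m_\lambda$ for each window, and variables $s_{k,1},s_{k,2},s_{k,3}$ for $k=1,2$. Put
\[A_k=s_{k,1}\wedge\neg s_{k,2},\qquad B_k=s_{k,2}\wedge\neg s_{k,3},\qquad n_\lambda=\bigvee_{\lambda'\text{ follows }\lambda}m_{\lambda'}.\]
Let $\gamma$ be the conjunction of all instances of the following, where $k\in\{1,2\}$ and $\lambda=(q,a_1,a_2,b_1,b_2)$.
\begin{enumerate}[label=(G\arabic*)]
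\item $\C c_a\to\I p_a$, and $\neg(p_a\wedge p_b)$ for $a\neq b$.
\item $e\to s_{k,3}$, and $\xi\to\Box\xi$ for $\xi$ any of $s_{k,j}$, $m_\lambda$, $\neg m_\lambda$.
\item $m_\lambda\wedge A_k\to\neg p_a$ for $a\neq a_k$, and $m_\lambda\wedge B_k\to\neg p_a$ for $a\neq b_k$.
\item $m_\lambda\wedge B_k\wedge c_{b_k}\to\C(n_\lambda\wedge A_k\wedge c_{b_k})\wedge\I(n_\lambda\to\neg s_{k,2})$ for non-final $\lambda$.
\end{enumerate}
Let $\theta_M$ be the conjunction of $\I\Box\gamma$, $\diam\I e$, $\bigvee_{\lambda\text{ initial}}m_\lambda$, and all instances of
\begin{enumerate}[label=(G\arabic*),start=5]
\item $\I\big(m_\lambda\to\diam(A_k\wedge c_{a_k})\wedge\diam(B_k\wedge c_{b_k})\big)$,
\item $\neg\diam\big(\C c_a\wedge\diam(\C c_b\wedge\diam\C c_a)\big)$ for $a\in\{\#_1,\#_2,\#_3\}$ and $b\neq a$.
\end{enumerate}

\subsection{Correctness}

\begin{lem}\label{lemHalts}
If $\theta_M$ holds pointwise at a point $x$ of a flow, then $M$ halts. The same is true with time $\mathbb Z$.
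\end{lem}

\begin{proof}
Choose $T\geq0$ with $f_T(x)\models\I e$. The sets
\[E_a=\{t\in[0,T]:f_t(x)\models\C c_a\}\]
are compact, and they are pairwise disjoint by (G1). Being at positive distance from one another, they alternate only finitely often. So there are a string $w_1\ldots w_N$ without equal adjacent letters, disjoint open intervals $I_1<\cdots<I_N$, and times $t_j\in I_j\cap E_{w_j}$, such that $E_a\subseteq\bigcup\{I_j:w_j=a\}$ for all $a$. By (G6), each of $\#_1,\#_2,\#_3$ occurs at most once in $w$.

By continuity there is an open $O\ni x$ such that every $y\in O$ has these properties:
\begin{enumerate}[label=(\roman*)]
\item $y$ satisfies $\Box\gamma$ and the implications in (G5);
\item $f_T(y)\models e$, and $f_{t_j}(y)\models p_{w_j}$ for all $j$;
\item if $t\in[0,T]$ and $f_t(y)\models c_a$, then $t\in I_j$ for some $j$ with $w_j=a$.
\end{enumerate}
For (iii), apply the tube lemma to the compact set $[0,T]\setminus\bigcup\{I_j:w_j=a\}$, on which the orbit of $x$ avoids the closed set $\val{\C c_a}$.

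Call $\mu=(y,\lambda)$ a {\em marker} if $y\in O$ and $y\models m_\lambda$. By (G2), $m_\lambda$ then holds along the forward orbit of $y$. Fix $k$. By (G5), there are times $t,t'\geq0$ with $f_t(y)\models A_k\wedge c_{a_k}$ and $f_{t'}(y)\models B_k\wedge c_{b_k}$. By (G2) and (ii), $t<t'<T$, and the interval $[t,t']$ splits into an initial part where $A_k$ holds and a final part where $B_k$ holds. By (iii), $t\in I_i$ and $t'\in I_j$ for some $i<j$ with $w_i=a_k$ and $w_j=b_k$. By (ii) and (G3), the string $w_i\ldots w_j$ consists of copies of $a_k$ followed by copies of $b_k$. Hence $j=i+1$. Since $t$ and $t'$ were chosen independently, $i$ depends only on $\mu$ and $k$. We denote it by $i_k(\mu)$.

We claim that if $\lambda$ is not final and $\{k,l\}=\{1,2\}$, then there is a marker $\mu'=(y',\lambda')$ such that $\lambda'$ follows $\lambda$ and
\begin{equation}\label{eqStep}
i_k(\mu')=i_k(\mu)+1,\qquad i_l(\mu')\geq i_l(\mu)+1.
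\end{equation}
Let $t'_k,t'_l$ be times $t'$ as above for the two heads. By (G4) for $l$, there is an open $O'$ with $y\in O'\subseteq O$ whose points satisfy $n_\lambda\to\neg s_{l,2}$ at time $t'_l$. Since $f_{t'_k}$ is an open map, (G4) for $k$ gives $y'\in O'$ and $\lambda'$ following $\lambda$ with
\[f_{t'_k}(y')\models m_{\lambda'}\wedge A_k\wedge c_{b_k}.\]
By (G2), $\mu'=(y',\lambda')$ is a marker, and the equality in \eqref{eqStep} holds. On the orbit of $y'$, the variable $s_{l,2}$ is still false at time $t'_l$, so $B_l$ can hold only later. Thus $i_l(\mu')\geq i_l(\mu)$. These two positions carry the distinct letters $b_l$ and $a_l$, so the inequality is strict. This proves the claim.

Repeating \eqref{eqStep} with a fixed $k$ must lead to a marker with a final window, because $w$ is finite. By the uniqueness of $\#_2$ and $\#_3$, all such markers have the same positions $(N_1,N_2)$. Counting steps gives $N_l-i_l(\mu)\geq N_k-i_k(\mu)$. This holds for both choices of $k$, so $i_2(\mu)-i_1(\mu)=N_2-N_1$ for every marker $\mu$. Consequently both heads advance by exactly one position in \eqref{eqStep}.

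Start from a marker $(x,\lambda)$ with $\lambda$ initial. The successive windows describe an accepting computation of the automaton on two contiguous substrings of $w$. So $w$ is a certificate. With time $\mathbb Z$, restrict all times in this proof to integers.
\end{proof}

\begin{lem}\label{lemModel}
If $M$ halts, then $\theta_M$ is pointwise satisfiable on the strip. Moreover, with time $\mathbb Z$, it has non-zero value under some valuation in the measure algebra of $\mathbb Z\times(0,1)$ with the shift.
\end{lem}

\begin{proof}
Let $w_1\ldots w_N$ be a certificate whose correct pair has length $n+1$ and starts at positions $i_1,i_2$. The accepting computation gives windows $\lambda_0,\ldots,\lambda_{n-1}$, each following the previous one, with $\lambda_0$ initial and $\lambda_{n-1}$ final.

Let $Y_j$ be the union of the sets $K(U)$ over the nodes $U\in\mathcal T$ of depth $j$. Every neighbourhood of a point of $Y_j$ meets $Y_{j+1}$ in positive measure, and some neighbourhood misses all $Y_{j'}$ with $j'<j$.

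Make $c_a$ true at $(t,y)$ when $t=i$ for some $i$ with $w_i=a$, and make $p_a$ true when $|t-i|<1/3$ for such an $i$. Make $e$ true when $t>N$. For $y\in Y_j$ with $j<n$, make $m_\lambda$ true exactly when $\lambda=\lambda_j$, and make $s_{k,1},s_{k,2},s_{k,3}$ true when, respectively,
\[t\geq i_k+j,\qquad t\geq i_k+j+\tfrac12,\qquad t>i_k+j+1.\]
For all other $y$, make every $m_\lambda$ false and all six variables $s_{k,1},s_{k,2},s_{k,3}$ true.

Then (G1)--(G3) hold everywhere. The antecedent of (G4) holds only at points $(i_k+j+1,y)$ with $y\in Y_j$ and $j<n-1$. There the lines over $Y_{j+1}$ witness the first conjunct. Nearby points satisfying $n_{\lambda_j}$ lie over sets $Y_{j'}$ with $j'>j$, because $\lambda_j$ does not follow itself. At such points $s_{k,2}$ is still false, which gives the second conjunct. The remaining conjuncts of $\theta_M$ hold on $\{0\}\times Y_0$ by construction.

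Now restrict this valuation to $\mathbb Z\times(0,1)$. The same verification applies in the measure algebra, since the tenses are given by countable operations, the sets for $c_a,p_a,e$ are clopen, and the witnesses for (G4) have positive measure in every neighbourhood. Finally, $Y_0$ has positive measure.
\end{proof}

\begin{theorem}\label{thmNeg}
The following sets are not computably enumerable.
\begin{enumerate}
\item The formulas pointwise valid on any given class of flows that contains the strip, or a flow as in Corollary \ref{corSmooth}.
\item The formulas a.e.\ valid on all second countable measured systems with time $\mathbb Z$.
\end{enumerate}
\end{theorem}

\begin{proof}
It suffices to show that each set contains $\neg\theta_M$ exactly when $M$ does not halt. For the first set this follows from Lemmas \ref{lemHalts} and \ref{lemModel} and Corollary \ref{corSmooth}.

For the second, Lemma \ref{lemModel} gives one direction. Suppose that $\val{\theta_M}\neq0$ in such a system. Recursively choose Borel representatives $Z_\psi$ of the values of the subformulas of $\theta_M$, taking $Z_{\I\psi}$ to be the union of all open sets contained in $Z_\psi$ up to a null set. By second countability, this union does represent $\val{\I\psi}$.

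Outside a null set, the sets $Z_\psi$ obey the pointwise Boolean and temporal clauses, and $Z_{\I\psi}\subseteq Z_\psi$. Delete this null set and its countably many translates. In the remaining invariant conull subspace, $Z_{\I\psi}$ is exactly the interior of $Z_\psi$. Thus $\theta_M$ holds pointwise somewhere in that subspace, and $M$ halts by Lemma \ref{lemHalts}.
\end{proof}

\section*{Concluding remarks}

Up to measure zero, flows have a decidable and finitely axiomatizable logic with both unbounded tenses, whether the underlying logic is classical or intuitionistic. Pointwise, no recursive axiomatization of their classical logic exists.

Our positive results do not bear on the discrete-time versions of the questions in \cite{DF}, since they depend on being able to insert an event between any two others. Nor have we determined the complexity of our logics: Higman's lemma gives termination, but the argument supplies no useful bound.

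Three other questions remain. Does decidability survive the addition of `until'? Is the pointwise intuitionistic logic of flows decidable in the presence of `henceforth'? And which extensions of $\Dr$ are the logics of individual smooth flows preserving a finite volume?

\end{document}
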